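\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\renewcommand\AA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\bS{\mathbf{S}}
\newcommand\Dinf{\mathbf{D}_\infty}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\newcommand\oW{\overline{\mathcal{W}}{}}
\newcommand\Bun{\operatorname{Bun}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\ad{\operatorname{ad}}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\Gam{\Gamma}

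\begin{document}

\title[Transversal slices via instantons]{Transversal slices via instantons:\\
a proof with one transition matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Finkelberg identified the transversal slices in the affine
Grassmannian of a simple group $G$ with the Uhlenbeck closures of the moduli
spaces of $\Gm$-equivariant framed $G$-bundles on the plane. We give a simpler
proof of this theorem. An equivariant bundle is determined by one transition
matrix, which is a point of the slice. The Taylor coefficients of this matrix
are regular functions on the Uhlenbeck space, and this identifies the two
closures without any study of their boundaries.

We also give a short proof of the Braverman--Finkelberg dimension formula for
bundles on $A_{k-1}$-singularities, with no use of quiver varieties or
level-rank duality, and we prove the dominance condition that accompanies it.
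\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Satake isomorphism and transversal slices}
Let $G$ be an almost simple simply connected group over $\CC$, with a maximal
torus $T$, Weyl group $W$ and coweight lattice $\Lam$. We write $\Lam^+$ for the
set of dominant coweights, $2\rho$ for the sum of the positive roots, $\theta$
for the highest root, and $t^\nu$ for the value of $\nu\in\Lam$ at $t$. The
invariant form $(\cdot,\cdot)$ on $\Lam$ is normalized so that short coroots have
square $2$.

The geometric Satake isomorphism realizes the irreducible representations of the
dual group in the intersection cohomology of the closures of the orbits
$\Gr^\lam=G[[s]]\cdot s^\lam$, $\lam\in\Lam^+$, in the affine Grassmannian
$\Gr=G((s))/G[[s]]$. Dominant weight spaces correspond to transversal slices,
which are defined as follows. Let $K\subset G[s^{-1}]$ be the kernel of
evaluation at $s=\infty$. For $\lam,\mu\in\Lam^+$ put
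$$
\cW_\mu=K\cdot s^\mu,\qquad \cW^\lam_\mu=\Gr^\lam\cap\,\cW_\mu,\qquad
\oW^\lam_\mu=\overline{\Gr^\lam}\cap\cW_\mu .
$$
All intersections and closures in this paper carry the reduced structure.

\subsection{The affine case}\label{SS:affine}
In \cite{BF} Braverman and Finkelberg proposed analogs of these slices for the
affine Kac--Moody group of $G$. Let us recall them.

Let $\bS=\PP^1\times\PP^1$, with coordinates $x,y$, and let
$\Dinf=\bS\setminus\AA^2$. A \emph{framing} of a $G$-bundle $\cF$ on $\bS$ is a
section $\phi$ of $\cF$ over $\Dinf$. Framed bundles with second Chern class $a$
form a smooth variety $\Bun_G^a$, which is open in the Uhlenbeck space $\cU^a_G$
of \cite{BFG}. (The same spaces are obtained with $\PP^2$ in place of $\bS$.)

Let $\Gam$ be either $\Gm$ or its subgroup $\Gam_k$ of order $k$, acting on $\bS$
by $t(x,y)=(tx,t^{-1}y)$. Given $\mu\in\Lam^+$, let $\Gam$ act on $\Bun^a_G$ by
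moving the surface and changing the framing through $\mu$. Framed bundles have no
automorphisms, so a fixed point is a framed bundle with an action of $\Gam$ such
that\footnote{The opposite sign convention is obtained by exchanging $x$ and $y$.}
\begin{equation}\label{E:equiv}
t\cdot\phi(z)=\phi(tz)\,t^\mu .
\end{equation}
We say that it has \emph{type} $\lam$ if $t\cdot e=e\,t^\lam$ for some point $e$
of its fiber at the origin. The fixed points of type $\lam$ form a smooth variety
$\Bun^{\lam,a}_{G,\mu}(\AA^2/\Gam)$, open and closed in the fixed locus. Its
closure in $\cU_G^a$ is denoted by $\cU^{\lam,a}_{G,\mu}(\AA^2/\Gam)$.

For $\Gam=\Gm$ the types are indexed by $\Lam^+$. For $\Gam=\Gam_k$ they are
indexed by the orbits of $W\ltimes k\Lam$ on $\Lam$, that is, by the set
$\Lam_k^+$ of lattice points in the alcove
$$
\Delta_k=\{\eta\in\Lam\otimes\RR:\ \eta\text{ is dominant and }
\langle\eta,\theta\rangle\le k\}.
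$$

The main theorem of \cite{BF}, Theorem 5.2 there, says that for $\Gam=\Gm$ this
construction returns the usual slices.

\begin{Thm}\label{T:main}
Let $\lam,\mu\in\Lam^+$ and put $a_0=\frac12(\lam,\lam)-\frac12(\mu,\mu)$.
\begin{enumerate}
\item If $\Bun^{\lam,a}_{G,\mu}(\AA^2/\Gm)\ne\emptyset$, then $\lam\ge\mu$ and
$a=a_0$.
\item If $\lam\ge\mu$, there are canonical isomorphisms
$$
\Bun^{\lam,a_0}_{G,\mu}(\AA^2/\Gm)\simeq\cW^\lam_\mu,\qquad
\cU^{\lam,a_0}_{G,\mu}(\AA^2/\Gm)\simeq\oW^\lam_\mu .
$$
\item Suppose that $\lam\ge\mu$ both lie in $\Lam_k^+$ and that $b<a_0<k$. Then
$\Bun^{\lam,b}_{G,\mu}(\AA^2/\Gam)$ is empty, both for $\Gam=\Gm$ and for
$\Gam=\Gam_k$.\footnote{In \cite{BF} this part is printed for $\Gm$ and then
applied to $\Gam_k$, so we include both.}
\end{enumerate}
\end{Thm}

For fixed $\mu$ and $a$ and for large $k$, the groups $\Gam_k$ and $\Gm$ have the
same fixed points. Through Theorem~\ref{T:main}, the conjectures of \cite{BF} on
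intersection cohomology thus reduce, as $k\to\infty$, to known facts about $\Gr$.

A second theorem, Theorem 4.8 of \cite{BF}, holds for every $k$. Let
$\hat\lam=(k,\lam,l)$ and $\hat\mu=(k,\mu,m)$ be dominant affine coweights of
level $k$; this means that $\lam,\mu\in\Lam_k^+$ and $l,m\in\ZZ$. The simple
affine coroots are the simple coroots $\alpha_1,\dots,\alpha_r$ of $G$ together
with $\alpha_0=(0,-\theta^\vee,1)$. Write $\hat\lam-\hat\mu=\sum n_i\alpha_i$ and
$|\hat\lam-\hat\mu|=\sum n_i$.

\begin{Thm}\label{T:dim}
Let $a=k(l-m)+\frac12(\lam,\lam)-\frac12(\mu,\mu)$. Every component of
$\Bun^{\lam,a}_{G,\mu}(\AA^2/\Gam_k)$ has dimension $2|\hat\lam-\hat\mu|$. If this
variety is not empty, then $\hat\lam\ge\hat\mu$, that is, all $n_i\ge0$.
\end{Thm}

We prove both theorems in full. We do not address the general conjectures of
\cite{BF}, nor their partial verification there for $k=1$ and for $G=\SL(N)$.

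\subsection{The idea of the proof}
The proof of Theorem~\ref{T:main} in \cite{BF} replaces bundles by based maps to
the Beilinson--Drinfeld Grassmannian and finds their degree from the generator of
$\operatorname{Pic}(\Gr)$. It then extends the resulting map to the Uhlenbeck
closure, matches the boundary strata by means of the stratification theorem of
\cite{BFG}, and concludes by the normality of $\oW^\lam_\mu$.

Of these tools we keep only normality. In place of the others we use two
observations.

\smallskip
1) Away from the origin, a $\Gm$-equivariant framed bundle is glued from two
trivial ones by a matrix $\gamma=y^{-\mu}M(xy)\,x^{-\mu}$, where $M(s)$ is a point
of $\cW_\mu$. A Cartan decomposition $M=p\,s^\lam q$ gives
$$
\gamma=\big(y^{-\mu}p(xy)\,y^\lam\big)\big(x^\lam q(xy)\,x^{-\mu}\big),
$$
and this factorization is the extension of the bundle across the origin.

2) The coefficients of $M$ are Taylor coefficients of $\gamma$ at
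$(\infty,\infty)$. They are therefore regular on the Uhlenbeck space, since
bundles degenerate only at finite points. Writing $\cU$ for the Uhlenbeck closure,
we get
$$
\CC[\oW^\lam_\mu]\subset\CC[\cU]\subset\CC[\cW^\lam_\mu]=\CC[\oW^\lam_\mu].
$$
Thus we never have to know which points the closure adds.

\smallskip
The dimension formula is obtained in \cite{BF} from the ADHM description of the
adjoint bundle and a computation made there for level-rank duality. Here it comes
from one identity in the equivariant $K$-theory of $\bS$.

\subsection{Earlier work}
Up to conventions, our isomorphism is that of \cite{BF}. The closest later work is
by Henderson \cite{He}. For $\mu=0$ and for the open strata, he recast the
argument of \cite{BF} in terms of transition functions, starting from a covering
by four charts. For $\GL(N)$ and any $\mu$, Krylov \cite{Kr} computed the
isomorphism in ADHM coordinates by comparing two trivializations; a related
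scattering matrix is studied by Tamagni \cite{Ta}. The link between the Cartan
decomposition and equivariant bundles on the surface $xy=s$ is the subject of
Alper, Halpern-Leistner and Heinloth \cite{AHH}. Observation 1) puts these ideas
in a form that covers all $G$ and $\mu$ at once. The main new step is the
treatment of the closures in 2).

Lemma~\ref{L:chern} is a standard localization argument. Identity \eqref{E:mckay}
is a form of the McKay relation for ADHM data \cite{KN}, and index formulas for
dimensions of this kind are familiar in gauge theory (see \cite{MOTZ} for $E_8$).
The chains of weights used for Proposition~\ref{P:ineq} resemble the Hecke paths
of \cite{KM,GR}.

\subsection{Contents}
Section~\ref{S:basic} lists the results that we quote and proves two standard
lemmas. Theorem~\ref{T:main} is proved in Section~\ref{S:main}.
Theorem~\ref{T:dim} is proved in Section~\ref{S:finite}, which is not needed for
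Theorem~\ref{T:main}.

\section{Basic results about slices and bundles}\label{S:basic}

We fix an embedding $G\subset\GL(n)$ in which $T$ is diagonal, and regard elements
of $G$ as matrices.

\subsection{The affine Grassmannian}
We use three facts. For the first two see \cite[\S2]{Zh}. The third comes from
transversality and the normality of Schubert varieties \cite{Fa}; see
\cite[\S2]{BFN} and \cite[\S3]{Fi}.

\smallskip
(G1) The projection $K\to\Gr$ is an open embedding.

(G2) The map $G[s]\to\Gr^\lam$, $p\mapsto p\,s^\lam$, has sections Zariski
locally. (The products over the positive roots $\beta$ of root elements
$u_\beta(f_\beta)$, with $f_\beta\in\CC[s]$ and
$\deg f_\beta<\langle\lam,\beta\rangle$, parametrize an open cell. Its
$G$-translates cover $\Gr^\lam$.)

(G3) The variety $\oW^\lam_\mu$ is nonempty exactly when $\lam\ge\mu$. It is then
irreducible and normal, of dimension $\langle\lam-\mu,2\rho\rangle$.

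\smallskip
The complement of $\cW^\lam_\mu$ in $\oW^\lam_\mu$ is the union of the
$\oW^\nu_\mu$ with $\nu<\lam$, so it has codimension at least $2$. Hence
\begin{equation}\label{E:hartogs}
\CC[\cW^\lam_\mu]=\CC[\oW^\lam_\mu].
\end{equation}

\begin{Lem}\label{L:slice}
The projection to $\Gr$ identifies
$\cM_\mu:=Ks^\mu\cap s^\mu K\subset G[s,s^{-1}]$ with $\cW_\mu$. In particular
$\oW^\lam_\mu$ is affine, and its coordinate ring is generated by the coefficients
of the entries of the matrix $M(s)\in\cM_\mu$.
\end{Lem}

\begin{proof}
By (G1) we may regard $s^\mu K$ as an open neighborhood of $s^\mu$ in $\Gr$. The
subset $\cM_\mu$ is closed in it and is contained in $\cW_\mu$. The loop rotation
$s\mapsto ts$ preserves this neighborhood and sends its point $s^\mu g(s)$ to
$s^\mu\cdot t^\mu g(ts)t^{-\mu}$.

As $t\to\infty$, every point of $\cW_\mu$ tends to $s^\mu$. It therefore has the
form $s^\mu g$, where $g\in K$ and $t^\mu g(ts)t^{-\mu}\to1$. Setting $s=1$ gives
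$t^\mu g(t)t^{-\mu}\to1$, which means that $s^\mu g\in Ks^\mu$. The last assertion
follows because $\oW^\lam_\mu$ is closed in $\cW_\mu$.
\end{proof}

\subsection{Framed bundles and the Uhlenbeck space}\label{SS:uhl}
We take the following from \cite[\S\S1--4]{BFG}. Framed bundles have no nontrivial
automorphisms, and $\Bun^a_G$ is a fine moduli space. It is empty for $a<0$, and
otherwise smooth of dimension $2\check h a$, where $\check h$ is the dual Coxeter
number. Its tangent space at $\cF$ is $H^1(\bS,\ad\cF(-\Dinf))$.

Let $\cG$ be Kashiwara's thick Grassmannian, the scheme of $G$-bundles on the
$x$-line $\PP^1$ with a section on the formal neighborhood of $x=\infty$. Its open
cell $\cG^\circ$ is the locus where the bundle is trivial. There the formal
section is uniquely a global section multiplied by an element of $G[[x^{-1}]]$
equal to $1$ at $\infty$, and this element is a coordinate on $\cG^\circ$. The
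base point of $\cG$ has coordinate $1$.

A framed bundle $\cF$ defines a based map $\PP^1\to\cG$, which sends $y$ to
$\cF|_{\PP^1\times\{y\}}$. The formal section is the unique extension of $\phi$ to
the formal neighborhood of the line $x=\infty$. The space $\cU^a_G$ is constructed
as a closure in which these maps degenerate to based quasi-maps. By definition, a
family of based quasi-maps is a genuine map near the marked point $y=\infty$. We
need only the following two properties of this construction.

\smallskip
(U1) $\cU^a_G$ is an affine variety that contains $\Bun^a_G$ as an open subset.

(U2) The map $\PP^1\times\Bun^a_G\to\cG$ extends to an open neighborhood of
$\{\infty\}\times\cU^a_G$ in $\PP^1\times\cU^a_G$. The extension sends
$\{\infty\}\times\cU^a_G$ to the base point.

\smallskip
Finally we recall that the trivial bundle on a rational curve is rigid.

\begin{Lem}\label{L:rigid}
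Let $\pi:X\to Y$ be a flat projective family of connected curves of arithmetic
genus $0$ with at most nodes, and let $L\subset X$ be a section avoiding the
nodes. Let $\cF$ be a $G$-bundle on $X$ with a section over $L$. The set $Y^\circ$
of points over which $\cF$ is trivial is open, and the section extends uniquely
over $\pi^{-1}(Y^\circ)$.
\end{Lem}

\begin{proof}
Let $E$ be the associated vector bundle of rank $n$. On the fiber over a point of
$Y^\circ$ the bundle $E(-L)$ has no cohomology, so $\pi_*E\simeq E|_L$ near this
point. Hence the given frame of $E|_L$ extends uniquely to $n$ sections of $E$.
They form a frame on our fiber, and so on the nearby fibers. In this frame $\cF$
is a map to the affine variety $\GL(n)/G$. It is constant on the fibers of $\pi$
and equals the identity coset on $L$, so the frame is a section of $\cF$.
\end{proof}

\section{The main construction}\label{S:main}

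\subsection{The second Chern class}\label{SS:chern}
Recall that $a=\int_\bS c(\cF)$, where $c\in H^4(BG,\ZZ)$ restricts on $BT$ to the
quadratic form $\nu\mapsto-\frac12(\nu,\nu)$.

\begin{Lem}\label{L:chern}
Let $\cF\in\Bun^{\lam,a}_{G,\mu}(\AA^2/\Gam)$. Then $a=a_0$ if $\Gam=\Gm$, and
$a\equiv a_0\pmod k$ if $\Gam=\Gam_k$.
\end{Lem}

\begin{proof}
Let $u\in H^2(B\Gam,\ZZ)$ be the class of the tautological character. By
\eqref{E:equiv}, the class $c(\cF)+\frac12(\mu,\mu)u^2\in H^4_\Gam(\bS,\ZZ)$
vanishes on $\Dinf$. It vanishes on $\bS\setminus\{0\}$ as well, since
$\Dinf\subset\bS\setminus\{0\}$ is a homotopy equivalence. By the Thom isomorphism
it is an integer multiple of the class of the origin. Forgetting $\Gam$ shows that
this integer is $a$. The tangent weights at the origin are $u$ and $-u$, so
restriction to the origin gives $-a_0u^2=-au^2$. Finally, $u^2$ generates
$H^4(B\Gam,\ZZ)$, which is $\ZZ$ or $\ZZ/k$ respectively.
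\end{proof}

\subsection{The transition matrix}
Let $\cF$ be any framed bundle. Apply Lemma~\ref{L:rigid} to the horizontal lines,
with $L=\{x=\infty\}$. We get a section $\sigma_h$ on the union of the horizontal
lines on which $\cF$ is trivial. It agrees with $\phi$ on $L$. It also agrees with
$\phi$ on the line $y=\infty$, by uniqueness. The vertical lines give a section
$\sigma_v$ in the same way. Define $\gamma$ by
$$
\sigma_v=\sigma_h\,\gamma .
$$
This is a $G$-valued function, regular near $(\infty,\infty)$, and
$\gamma(\infty,y)=\gamma(x,\infty)=1$. The construction works in families.

\begin{Lem}\label{L:taylor}
The coefficients of the expansion of $\gamma$ in $x^{-1}$ and $y^{-1}$ extend from
$\Bun^a_G$ to regular functions on $\cU^a_G$.
\end{Lem}

\begin{proof}
The formal section used in \S\ref{SS:uhl} is $\sigma_v$. So for $y$ near $\infty$
the based map of $\cF$ sends $y$ to the point of $\cG^\circ$ with coordinate
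$\gamma(\cdot,y)$. Shrink the neighborhood in (U2) so that it maps to $\cG^\circ$.
The coefficient of each $x^{-i}$ in $\gamma$ is then regular on a neighborhood of
$\{\infty\}\times\cU^a_G$. Its Taylor coefficients in $y^{-1}$ are therefore
regular on $\cU^a_G$.
\end{proof}

\subsection{Equivariant bundles}
Now let $\cF$ be fixed by $\Gm$. The set of $y$ such that $\cF$ is trivial on
$\PP^1\times\{y\}$ is open, is stable under $\Gm$, and contains $\infty$. Hence
$\sigma_h$ is defined on all of $U_h=\{y\ne0\}\subset\bS$. Likewise $\sigma_v$ is
defined on $U_v=\{x\ne0\}$. Thus $\gamma\in G[x^{-1},y^{-1}]$.

By uniqueness both sections satisfy \eqref{E:equiv}, so
$\gamma(tx,t^{-1}y)=t^\mu\gamma(x,y)t^{-\mu}$. In other words
$y^\mu\gamma x^\mu$ is $\Gm$-invariant, and we can write
\begin{equation}\label{E:M}
y^\mu\,\gamma(x,y)\,x^\mu=M(xy),\qquad M=M_\cF\in G[s,s^{-1}].
\end{equation}
Since $M(s)=\gamma(s,1)s^\mu=s^\mu\gamma(1,s)$, we have $M\in\cM_\mu=\cW_\mu$.

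\begin{Prop}\label{P:open}
The morphism $\cF\mapsto M_\cF$ is an isomorphism from
$\Bun^{\lam,a_0}_{G,\mu}(\AA^2/\Gm)$ onto $\cW^\lam_\mu$.
\end{Prop}

\begin{proof}
The matrix $M_\cF$ determines the framed bundle on
$U_h\cup U_v=\bS\setminus\{0\}$. As $G$ is affine, an isomorphism of $G$-bundles
extends across the origin by Hartogs' theorem. So $\cF\mapsto M_\cF$ is injective
on the set of all fixed points, whatever their type.

To construct the inverse, use (G2) to cover $\cW^\lam_\mu$ by open sets
$\operatorname{Spec}R$ on which the tautological matrix has the form
$$
M=p\,s^\lam q,\qquad p\in G(R[s]),\quad q\in G(R[[s]]).
$$
In fact $q\in G(R[s])$, because $q=s^{-\lam}p^{-1}M$ is a Laurent polynomial.
Define $\gamma$ by \eqref{E:M}. Write $M=gs^\mu=s^\mu g'$ with $g,g'\in K(R)$.
Then
$$
\gamma=y^{-\mu}g(xy)\,y^\mu=x^\mu g'(xy)\,x^{-\mu}.
$$
By the first expression $\gamma-1$ involves only negative powers of $x$, and by
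the second only negative powers of $y$. So $\gamma$ is regular on $U_h\cap U_v$
and equals $1$ along $\Dinf$. Moreover
$$
\gamma=PQ,\qquad P=y^{-\mu}p(xy)\,y^\lam,\qquad Q=x^\lam q(xy)\,x^{-\mu},
$$
where $P$ is regular on $\AA^2\cap U_h$ and $Q$ is regular on $\AA^2\cap U_v$. We
may therefore glue trivial bundles on $U_h$, $U_v$ and $\AA^2$, with sections
$\sigma_h$, $\sigma_v$ and $\sigma_0$, by the rules
$$
\sigma_v=\sigma_h\gamma,\qquad \sigma_0=\sigma_hP,\qquad \sigma_v=\sigma_0Q .
$$
The result is a family of bundles on $\bS$, framed by $\sigma_h$ and $\sigma_v$.
The substitution $(x,y)\mapsto(tx,t^{-1}y)$ turns $P$ into $t^\mu Pt^{-\lam}$ and
$Q$ into $t^\lam Qt^{-\mu}$. Hence $\Gm$ acts on the family, with $\sigma_h$ and
$\sigma_v$ satisfying \eqref{E:equiv} and with
$t\cdot\sigma_0(z)=\sigma_0(tz)t^\lam$. Its members are thus fixed points of type
$\lam$ with matrix $M$. Their second Chern class is $a_0$ by Lemma~\ref{L:chern}.

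By injectivity, these families glue to a morphism
$\psi_\lam:\cW^\lam_\mu\to\Bun^{\lam,a_0}_{G,\mu}(\AA^2/\Gm)$. If $\cF$ is any
fixed point, then $M_\cF\in\cW^\nu_\mu$ for some $\nu\in\Lam^+$. Injectivity gives
$\cF=\psi_\nu(M_\cF)$, so $\nu$ is the type of $\cF$. Therefore
$\cF\mapsto M_\cF$ and $\psi_\lam$ are mutually inverse morphisms of reduced
varieties.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Part (1) and the first isomorphism of (2) follow from Lemma~\ref{L:chern},
Proposition~\ref{P:open} and (G3). In (3), a point of the variety would give
$0\le b<a_0<k$ and $b\equiv a_0\pmod k$, which is impossible.

It remains to treat $\cU=\cU^{\lam,a_0}_{G,\mu}(\AA^2/\Gm)$. By (U1) and
Proposition~\ref{P:open}, it is a reduced affine variety containing $\cW^\lam_\mu$
as a dense open subset. Hence $\CC[\cU]\subset\CC[\cW^\lam_\mu]$. By \eqref{E:M},
each entry of $M(xy)$ is a monomial times the corresponding entry of $\gamma$. So
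the coefficients of $M$ lie in $\CC[\cU]$, by Lemma~\ref{L:taylor}. They generate
$\CC[\oW^\lam_\mu]$, by Lemma~\ref{L:slice}. Together with \eqref{E:hartogs} this
gives
$$
\CC[\oW^\lam_\mu]\subset\CC[\cU]\subset\CC[\cW^\lam_\mu]=\CC[\oW^\lam_\mu].
$$
The affine varieties $\cU$ and $\oW^\lam_\mu$ thus have the same coordinate
ring.\qed

\section{The case of finite $k$}\label{S:finite}

In this section $\lam,\mu\in\Lam_k^+$ and
$\cF\in\Bun^{\lam,a}_{G,\mu}(\AA^2/\Gam_k)$.

\subsection{Dimensions}
Put $E=\ad\cF$ and $H=H^1(\bS,E(-\Dinf))$. The tangent space of the fixed locus at
$\cF$ is $H^{\Gam_k}$. We have $H^0(E(-\Dinf))=0$, because $E$ is trivial on a
general horizontal line. Since $E\simeq E^*$ and $\omega_\bS=\cO(-2\Dinf)$, Serre
duality gives $H^2(E(-\Dinf))=0$.

Let $\chi$ be the character by which $\Gam_k$ acts on the function $x$. On the
$x$-line the ideal of $0$ is $x\cdot\cO(-\infty)$, so in equivariant $K$-theory
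$$
[\cO_0]-[\cO_\infty]=(1-\chi)[\cO(-\infty)].
$$
On the $y$-line the same holds with $\chi^{-1}$. Multiply these two identities,
tensor with $E$, and take Euler characteristics. At each of the points
$(0,\infty)$, $(\infty,0)$, $(\infty,\infty)$ the fiber of $E$ is the Lie algebra
of $G$ with $\Gam_k$ acting through $\mu$. Calling this representation $E_\infty$,
we get
\begin{equation}\label{E:mckay}
[E_0]-[E_\infty]=(\chi+\chi^{-1}-2)[H].
\end{equation}

Define a linear functional $\varphi$ on the representation ring of $\Gam_k$ by
$$
\varphi(\chi^j)=\frac{|j|}2-\frac{j^2}{2k}\qquad(|j|\le k).
$$
The right side depends only on $j$ modulo $k$. Its second difference is $1-1/k$ at
$j\equiv0$ and is $-1/k$ elsewhere. So $\varphi$ sends the right side of
\eqref{E:mckay} to $\dim H^{\Gam_k}-\frac1k\dim H$.

For every root $\beta$ we have $|\langle\lam,\beta\rangle|\le k$. Summing over all
roots, $\sum|\langle\lam,\beta\rangle|=2\langle\lam,2\rho\rangle$ and
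$\sum\langle\lam,\beta\rangle^2=2\check h(\lam,\lam)$. Hence
$\varphi[E_0]=\langle\lam,2\rho\rangle-\check h(\lam,\lam)/k$, and similarly for
$E_\infty$. Now take $a$ as in Theorem~\ref{T:dim}. Since $\dim H=2\check ha$ and
$\check h=1+\langle\theta^\vee,\rho\rangle$, we obtain
$$
\dim H^{\Gam_k}=\langle\lam-\mu,2\rho\rangle+2\check h(l-m)=2|\hat\lam-\hat\mu|.
$$
This is the first assertion of Theorem~\ref{T:dim}.

\subsection{Dominance}
In \cite{BF} the second assertion is presented as a consequence of the first. The
dimension formula alone gives only $\sum n_i\ge0$, so we add an argument for each
$n_i$. We write $\|\nu\|^2=(\nu,\nu)$.

\begin{Prop}\label{P:ineq}
For every $\eta\in\Delta_k$ we have $2a\ge\|\lam-\eta\|^2-\|\mu-\eta\|^2$.
\end{Prop}

We have $l-m=n_0$ and $\lam-\mu=\sum_{i\ge1}n_i\alpha_i-n_0\theta^\vee$, so the
inequality reads
$$
n_0\big(k-\langle\eta,\theta\rangle\big)+\sum_{i\ge1}n_i(\eta,\alpha_i)\ge0 .
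$$
At the $r+1$ vertices $\eta$ of the simplex $\Delta_k$ this says that
$n_0,\dots,n_r\ge0$. Thus the proposition completes the proof of
Theorem~\ref{T:dim}. The case $\eta=0$ also shows that the hypotheses $\lam\ge\mu$
and $a_0<k$ can be dropped from Theorem~\ref{T:main}(3).

\begin{proof}
\emph{Step 1: reduction to a Borel subgroup.}
Let $X_0$ be the blow-up of $\bS$ at $(\infty,0)$ and $(0,\infty)$, with
exceptional curves $L$ and $L'$ respectively. The invariant function $s=xy$
defines a morphism $X_0\to\PP^1$, of which $L$ and $L'$ are sections. The fiber
over $\infty$ is $\Dinf$, the fiber over $0$ is the union of the two axes, and the
other fibers are smooth and rational. The framing trivializes the pullback of
$\cF$ on $\Dinf$, $L$ and $L'$. By Lemma~\ref{L:rigid}, the section on $L$ extends
to a section $\sigma$ over the preimage of a neighborhood of $s=\infty$. By
uniqueness $\sigma$ satisfies \eqref{E:equiv}.

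Choose a Borel subgroup $B\supset T$ for which $\mu-\eta$ is dominant. The
rational section $\sigma B$ of $\cF/B$ is $\Gam_k$-equivariant. Blow up all its
points of indeterminacy, and repeat until it is regular. We obtain a surface
$X\to X_0$ with an action of $\Gam_k$, an equivariant reduction $\cF_B$ of the
pullback of $\cF$, and the induced $T$-bundle $\cF_T$.

Let $D=\sum d_CC$, with $d_C\in\Lam$, be the divisor of $\sigma$ as a rational
section of $\cF_T$. It is supported on fibers over finite values of $s$. By
\S\ref{SS:chern} we have $2a=-(D,D)$, where the form on $\Lam$ is combined with
the intersection form. On $L$ the framing trivializes $\cF_B$, so $D\cdot L=0$.
For a $B$-dominant weight $\omega$, the number $\langle D\cdot L',\omega\rangle$
is the degree of the highest weight line subbundle of a trivial vector bundle on
$L'$, so it is at most $0$. Hence
\begin{equation}\label{E:sign}
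(D\cdot L'-D\cdot L,\ \mu-\eta)\le0 .
\end{equation}

\emph{Step 2: a sum of squares.}
Each fiber of $X\to\PP^1$ is a tree of smooth curves with normal crossings. Let
$z$ be a node, at which components $C,C'$ of multiplicities $e,e'$ meet. Put
$$
\ell_z=\frac1{ee'},\qquad \nu_z=e\,d_{C'}-e'd_C .
$$
Since $C$ has degree $0$ on the fiber, $-e\,C^2$ is the sum of the multiplicities
of the neighbors of $C$. Expanding $(D,D)$ therefore gives
\begin{equation}\label{E:squares}
2a=-(D,D)=\sum_{\text{all nodes }z}\ell_z\|\nu_z\|^2 .
\end{equation}

For each finite value of $s$, let $C_1,\dots,C_N$ be the chain of components of
the fiber that joins $C_0=L$ to $C_{N+1}=L'$. Let $e_i$ be the multiplicity of
$C_i$ in the fiber; thus $e_0=e_{N+1}=0$ and $e_1=e_N=1$. Let $Z$ be the finite
set of nodes $C_i\cap C_{i+1}$, $1\le i<N$, of all these chains. At such a node we
take $(C,C')=(C_i,C_{i+1})$. Since $\ell_z\nu_z=d_{C'}/e'-d_C/e$, the sum along
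each chain telescopes, and
\begin{equation}\label{E:tele}
\sum_{z\in Z}\ell_z\nu_z=D\cdot L'-D\cdot L .
\end{equation}

\emph{Step 3: the weights at the nodes.} We claim the following.

\smallskip
(a) Each point $C_i\cap C_{i+1}$, $0\le i\le N$, is fixed by $\Gam_k$ and lies
over the origin, over $(\infty,0)$ or over $(0,\infty)$. Near it, $C_i$ and
$C_{i+1}$ have equations $f$ and $f'$ with $f(tw)=t^{-e_{i+1}}f(w)$ and
$f'(tw)=t^{e_i}f'(w)$.

(b) The sum of $\ell_z$ over the nodes $z\in Z$ above the origin is $1$.

\smallskip
On $X_0$, in the fiber $s=s_0$, these pairs of equations are $(x^{-1},s-s_0)$ on
$L$, $(s-s_0,y^{-1})$ on $L'$, and, if $s_0=0$, $(y,x)$ at the origin. So both
claims hold on $X_0$. Blowing up $C_i\cap C_{i+1}$ inserts in the chain a curve of
multiplicity $e_i+e_{i+1}$, and the two new points have the pairs of equations
$(f/f',f')$ and $(f,f'/f)$. This preserves (a). It preserves (b) because
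$\frac1{e(e+e')}+\frac1{(e+e')e'}=\frac1{ee'}$. Blowing up any other point leaves
the chain and these equations unchanged. The claims follow by induction.

Near $z\in Z$ we have $\sigma=\tau\,f^{d_C}(f')^{d_{C'}}$, where $\tau$ is a
regular section of $\cF_T$. Substituting this in \eqref{E:equiv} and using (a), we
find
$$
t\cdot\tau(z)=\tau(z)\,t^{\mu+\nu_z}.
$$
An element of finite order in $B$ is conjugate to its projection to $T$. So
$\Gam_k$ acts on the fiber of $\cF$ at $z$ with type $\mu+\nu_z$. Consequently
$\mu+\nu_z$ lies in the $W\ltimes k\Lam$-orbit of $\lam$ if $z$ is above the
origin, and in the orbit of $\mu$ otherwise.

\emph{Step 4: conclusion.}
In each orbit of $W\ltimes k\Lam$, the representative in $\Delta_k$ is at minimal
distance from $\eta$. Indeed, by continuity we may assume that $\eta$ is interior.
A point outside $\Delta_k$ is then separated from $\eta$ by a wall, and reflection
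in that wall brings it closer.

Now \eqref{E:squares}, \eqref{E:tele} and \eqref{E:sign} give
$$
2a\ge\sum_{z\in Z}\ell_z\Big(\|\nu_z\|^2+2(\nu_z,\mu-\eta)\Big)
=\sum_{z\in Z}\ell_z\Big(\|\mu+\nu_z-\eta\|^2-\|\mu-\eta\|^2\Big).
$$
By Step 3, the last bracket is at least $\|\lam-\eta\|^2-\|\mu-\eta\|^2$ when $z$
is above the origin, and at least $0$ otherwise. The proposition follows from (b).
\end{proof}

\end{document}
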